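\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\D}{\mathfrak D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{r_\varepsilon^{*}}
\newcommand{\rsq}{r_\varepsilon^{*2}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Constants for Robust Gaussian Mean Estimation\\ Near the Breakdown Point under Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

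\begin{abstract}
We consider a Gaussian mean in a star-shaped set $K$, with arbitrary known covariance, when an adversary replaces $k=\eps N$ of $N$ observations. For isotropic noise, Peng and Neykov found the order of the minimax squared $\ell_2$ risk $\M$. We find its leading term as $\eps\uparrow1/2$, uniformly in the dimension and the sample size. Let $m=N-2k$, and let $2\rs$ be the smallest diameter of a confidence region that uses the average of $m$ clean observations and has error probability at most $(m/eN)^m$. Then
\[
\M=(1+o(1))\,\rsq
\]
whenever $\M$ is of larger order than the risk at $\eps=1/4$, and for every cone. For all star-shaped sets and all covariances, $\M/\rsq$ lies between $1-o(1)$ and $2+o(1)$, and both ends are attained. We compute the leading term explicitly for $\R^n$, Euclidean balls and sparse vectors. On $\R^n$ it is attained without any knowledge of the covariance.
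\end{abstract}

\tableofcontents

\section{Introduction}

A Gaussian mean can be estimated after an adversary has overwritten $k<N/2$ of $N$ observations, but accuracy deteriorates as $\eps=k/N$ approaches $1/2$. Peng and Neykov \cite{PN} determined the order of this deterioration. For covariance $\sigma^2I_n$ and a star-shaped constraint of diameter $d$, they proved
\begin{equation}\label{eq:PN}
\M\asymp\Big(\delta_\eps^{*2}\vee\sigma^2\eps^2\log\frac e{1-2\eps}\Big)\wedge d^2,
\end{equation}
where $\delta_\eps^*$ is the local entropy radius at sample size $N-2k$. The constants in \eqref{eq:PN} are unspecified, so the formula does not say how its two terms combine. The case of a general covariance was left open. The aim of this paper is to identify the blow-up of the risk exactly, for every star-shaped constraint and every covariance.

\subsection{Problem Setup}

\begin{definition}[Corrupted Gaussian Sample]
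Let $\tilde X_1,\dots,\tilde X_N$ be i.i.d.\ $\cN(\mu,\Sigma)$, where $\mu\in K\subseteq\R^n$ and $\Sigma$ is positive definite. An adversary $\mathcal C$, who knows the sample, the parameters and the estimator, replaces at most $k<N/2$ of these points by arbitrary vectors. We observe the result $X_{1:N}$.
\end{definition}

The minimax risk, and its value at a fixed distance from breakdown, are
\[
\M=\M(K,N,k,\Sigma):=\inf_{\hat\mu}\sup_{\mu\in K}\sup_{\mathcal C}\E\|\hat\mu(X_{1:N})-\mu\|^2,
\qquad \M_{1/4}:=\M(K,N,\lfloor N/4\rfloor,\Sigma).
\]
Estimators are Borel maps; by Jensen's inequality, randomization does not help. With $d_H$ the Hamming distance between samples, put
\begin{equation}\label{eq:Lambda}
\Lambda(x,\mu):=\sup\{\|\hat\mu(z)-\mu\|:d_H(x,z)\le k\}.
\end{equation}
This function is universally measurable, and by measurable selection \cite[Propositions 7.47 and 7.50]{BS} the supremum of the risk over $\mathcal C$ equals $\E\Lambda(\tilde X_{1:N},\mu)^2$.

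\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $B(x,r)$ for a closed ball, $G$ for a standard Gaussian vector, and $\Phi$ for the standard normal distribution function. The average of $(x_i)_{i\in S}$ is $\bar x_S$. Throughout,
\[
m:=N-2k,\qquad \lambda:=\log\frac e{1-2\eps}=\log\frac{eN}m,\qquad L:=m\lambda,\qquad \eta:=\sqrt{\frac{\log\lambda}\lambda}.
\]
Note that $\lambda\le L\le N$ and $\binom Nm\le e^L$. The letter $C$ and the symbols $\lesssim,\asymp,O(\cdot)$ involve only universal constants. Asymptotic statements refer to any sequence of problems with $\eps\to1/2$, along which all other parameters may vary. Then $\eta\to0$, and $a\sim b$ means $a/b\to1$.

The set $K$ is \emph{star-shaped} if some $x^*\in K$ satisfies $x^*+t(K-x^*)\subseteq K$ for all $t\in[0,1]$. It is a \emph{cone} if $tK\subseteq K$ for all $t\ge0$; convexity is not required. Its diameter is $d\in[0,\infty]$. For a large absolute constant $c\ge4$, let $M^{\rm loc}(r)$ be the largest size of an $(r/c)$-separated subset of $K\cap B(\nu,r)$, over $\nu\in K$. When $\Sigma=\sigma^2I_n$, the radius in \eqref{eq:PN} is
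\[
\delta_\eps^*:=\sup\{r\ge0:mr^2/\sigma^2\le\log M^{\rm loc}(r)\}.
\]

\begin{definition}[Confidence Diameter]
A family of Borel sets $(A_\mu)_{\mu\in K}$ is \emph{$r$-separating} if $A_\mu\cap A_\nu=\varnothing$ whenever $\|\mu-\nu\|>r$. For $v,\ell>0$, let $\D(v,\ell)$ be the infimum of all $r$ for which there is an $r$-separating family in $\R^n$ with
\[
\PP\big(\mu+\sqrt v\,\Sigma^{1/2}G\notin A_\mu\big)\le e^{-\ell}\qquad\text{for all }\mu\in K.
\]
\end{definition}

A family is $r$-separating exactly when every confidence region $\{\mu:y\in A_\mu\}$ has diameter at most $r$. The definition involves one Gaussian vector and no adversary.

\subsection{Related Work}

The closest work is \cite{PN}. It builds on Prasadan and Neykov \cite{PrN}, who treated $\eps$ bounded away from $1/2$. For general $\Sigma$, Hammami \cite{Ham} obtained the order of the risk for all $k<N/2$ when $K$ is a ball in a known affine subspace. For other star-shaped sets, the upper and lower bounds there can differ in order. Minasyan and Zhivotovskiy \cite{MZ} studied the unconstrained anisotropic problem for small $\eps$. All these results hold up to constant factors. In one dimension and with an infinite sample, the exact answer goes back to Huber's theorem on the minimax bias of the median \cite{Huber}.

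Several ingredients of our proofs have precedents. Comparing two hypotheses through the average of the points they share is the resilience argument of Steinhardt, Charikar and Valiant \cite{SCV}; see \cite{CSS} for overlap arguments near breakdown. Reducing to a short list of candidates comes from list-decodable learning \cite{CSV}. Cherapanamjeri and Lee \cite{CL} used concentration in the Hamming metric to show that robust estimators have exponentially small error probability on clean data. We use their argument for a remainder term. It sees neither the sample size $m$ nor the exponent $L$, so the main lower bound needs another tool. For this we adapt the spread lemma \cite{ALWZ,FKNP}, following the planting proof of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

\subsection{Contributions and Organization}

Near breakdown, our main theorem strengthens \eqref{eq:PN} in two ways. It replaces the unspecified constants by $1+o(1)$ whenever the approach to $1/2$ increases the order of the risk. It also covers every covariance, where it determines the risk within a factor $2+o(1)$ for every star-shaped set. The examples show that the two terms of \eqref{eq:PN} combine differently for different constraints.

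The lower bound shows that a sample of size $N$ contains a subsample of size about $m$ that imitates any event concerning the average, provided the event has probability at least $e^{-(1-o(1))L}$. The upper bound shows that the means compatible with the data form at most two clusters. This is why the error is half of a diameter.

Section~\ref{sec:main} states the results and outlines the two bounds, and Section~\ref{sec:disc} lists open questions. Appendix~\ref{app:tools} develops the properties of $\D$, and Appendix~\ref{app:ex} treats the examples. Appendices~\ref{app:lower}--\ref{app:unknown} prove the lower and upper bounds.

\section{Main Results}\label{sec:main}

\begin{theorem}[Sharp Minimax Risk]\label{thm:main}
There are universal constants $\eps_0<1/2$ and $C$ with the following property. Let $K\subseteq\R^n$ be star-shaped, let $\Sigma$ be positive definite, and let $\eps=k/N\in[\eps_0,1/2)$. Put
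\[
\rs:=\tfrac12\,\D(1/m,L).
\]
Then
\begin{equation}\label{eq:main}
(1-C\eta)\,\rsq\ \le\ \M\ \le\ (1+C\eta)\,\rsq+\big(\rsq\wedge C\,\M_{1/4}\big).
\end{equation}
If $K$ is a cone, the last term can be omitted. In particular, $\M\sim\rsq$ if $\M_{1/4}=o(\M)$ or if $K$ is a cone.
\end{theorem}

From now on we assume $\eps\ge\eps_0$, so that $\lambda$, $L$ and $N$ exceed a large universal constant.

\begin{remark}\label{rem:simplex}
The last term of \eqref{eq:main} cannot be removed in general. Let $K$ be the convex hull of $be_1,\dots,be_n$, and let $b\to0$ with everything else fixed. The laws of the clean sample then merge in total variation, so the uniform prior on the vertices gives $\M\ge(1-1/n-o(1))b^2$. Also $\rsq\le d^2/4=b^2/2$. Hence $\M/\rsq$ can be arbitrarily close to $2$.
\end{remark}

For isotropic noise, the theorem gives the sharp coefficient of the contamination term in \eqref{eq:PN}. The proof is in Appendix~\ref{app:tools}.

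\begin{proposition}\label{prop:iso}
Let $K$ be star-shaped, $\Sigma=\sigma^2I_n$ and $b_\eps:=\sigma\sqrt{2\lambda}\wedge(d/2)$. Then
\[
\big|\sqrt{\M}-b_\eps\big|\le C(\eta\,b_\eps+\delta_\eps^*+\sigma).
\]
In particular, $\M\sim2\sigma^2\log\frac1{1-2\eps}$ if $K$ is unbounded and $\delta_\eps^{*2}=o(\sigma^2\lambda)$.
\end{proposition}

\subsection{Examples}\label{sec:ex}

The following formulas are proved in Appendix~\ref{app:ex}. For isotropic noise we write $\tau^2:=\sigma^2n/m$.

\paragraph{Unconstrained Case.} Define $\chi_\Sigma(\ell)$ by $\PP(\|\Sigma^{1/2}G\|^2>\chi_\Sigma(\ell))=e^{-\ell}$. Then
\begin{equation}\label{eq:Rn}
\M(\R^n)=(1+O(\eta))\,\frac{\chi_\Sigma(L)}m .
\end{equation}
For $\Sigma=\sigma^2I_n$ this becomes
\begin{equation}\label{eq:Rniso}
\M(\R^n)\sim x_0^2,\qquad\text{where $x_0\ge\tau$ solves}\quad x_0^2-\tau^2-\tau^2\log\frac{x_0^2}{\tau^2}=2\sigma^2\lambda .
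\end{equation}
If one of $\tau^2$ and $2\sigma^2\lambda$ dominates, the risk is asymptotic to it. If they are equal, the risk is about $3.146$ times their common value.

\paragraph{Euclidean Ball.} For $\Sigma=\sigma^2I_n$ and $K=B(0,R)$,
\begin{equation}\label{eq:ball}
\M\sim\max\Big\{\frac{R^2x^2}{(R-u)_+^2+x^2}:\ u\ge0,\ x\ge\tau,\ u^2+x^2-\tau^2-\tau^2\log\frac{x^2}{\tau^2}\le2\sigma^2\lambda\Big\},
\end{equation}
with no restriction on $R$ or $n$. The choice $(u,x)=(0,\tau)$ gives Pinsker's value $R^2\tau^2/(R^2+\tau^2)$ for $m$ clean observations \cite{Pin}. The variables $u$ and $x$ describe the noise that the adversary selects along $\mu$ and orthogonally to $\mu$.

\paragraph{Sparse Vector Set.} Let $\Sigma=\sigma^2I_n$ and $K=\{x:\|x\|_0\le s\}$, with $s\to\infty$ and $n/s\to\infty$. Put $H:=s\log(n/s)$. Then
\begin{equation}\label{eq:sparse}
\M\sim\frac{\sigma^2}m\times\begin{cases}(\sqrt H+\sqrt L)^2,&L\le H,\\ 2(H+L),&L\ge H.\end{cases}
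\end{equation}
The minimax risk for $m$ clean observations is asymptotic to $2\sigma^2H/m$ \cite{DJHS}. So when sampling error dominates, the robust risk is \emph{half} of the clean risk for sparse vectors, whereas on $\R^n$ the two are asymptotically equal. In particular, the factor $1/2$ in the sample size reduction of \cite[Lemma 2.1]{PN} cannot be improved.

\subsection{Lower Bound}

Two means can be confused if typical samples from them share $m$ points. We therefore ask which subsamples a typical sample contains. Say that $x\in(\R^n)^N$ \emph{contains $j$ entries} of $y\in(\R^n)^h$ if there are $U\subseteq[h]$ with $|U|=j$ and an injection $\varphi:U\to[N]$ such that $x_{\varphi(i)}=y_i$ for $i\in U$.

\begin{lemma}[Hitting Lemma]\label{lem:hit}
Let $t:=\lfloor m/\lambda\rfloor$, $h:=m+2t$, $\lambda':=(1-4\eta)\lambda$ and $P:=\cN(\mu,\Sigma)$. Let $Q$ be a probability measure on $(\R^n)^h$ whose density with respect to $P^{\otimes h}$ depends only on the average of the entries and is at most $e^{h\lambda'}$. Let $F$ be a Borel set with $Q(F)\ge1/2$. Then, with probability at least $1-361/\lambda^2$, a sample from $P^{\otimes N}$ contains $h-t$ entries of some $y\in F$.
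\end{lemma}

The exponent $h\lambda'\sim L$ matches a union bound over all subsamples. The set $F$ is arbitrary, which matters because an estimator may use every feature of the shared points. The lemma lets us convert any robust estimator into a separating family.

\begin{theorem}[Minimax Lower Bound]\label{thm:lower}
For star-shaped $K$, we have $\M\ge(1-C\eta)\rsq$.
\end{theorem}

\subsection{Upper Bound}

We keep those $\nu\in K$ for which some $N-k$ observations have all their $m$-point averages in $A_\nu$. The retained set has diameter at most about $2\rs$. Among any three majorities of the sample, two share more than $N/6$ points. A second test, on averages of
\[
m_1:=\lceil N/6\rceil
\]
points, therefore leaves at most two clusters. We output the center of the smallest enclosing ball.

\begin{theorem}[Minimax Upper Bound]\label{thm:upper}
For star-shaped $K$, put $D_0:=\D(1/m_1,2N)$. Then
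\[
\M\le(1+C/\sqrt L)\,\rsq+(\rsq\wedge D_0^2).
\]
Moreover $D_0^2\le C\,\M_{1/4}$, and if $K$ is a cone then $D_0^2\le C\rsq/\lambda$.
\end{theorem}

Since $L^{-1/2}\le\lambda^{-1/2}\le\eta$, Theorems~\ref{thm:lower} and~\ref{thm:upper} prove Theorem~\ref{thm:main}. Without a constraint, the tests can be calibrated by the data.

\begin{theorem}[Unknown Covariance]\label{thm:unknown}
There is an estimator depending only on $n$, $N$ and $k$ such that, for every positive definite $\Sigma$,
\[
\sup_{\mu\in\R^n}\sup_{\mathcal C}\E\|\hat\mu-\mu\|^2\le(1+C\eta)\,\M(\R^n,N,k,\Sigma).
\]
\end{theorem}

\section{Discussion}\label{sec:disc}

The blow-up of the risk near breakdown comes from an ambiguity between two candidate means. Each candidate can be located at the fixed-gap rate. Only their $N-2k$ shared points can decide between them, and the adversary chooses those points among $\binom N{N-2k}$ possibilities. Theorem~\ref{thm:main} shows that this picture is exact to first order.

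Our results are asymptotic in $\eps$. We have not optimized $\eps_0$, and $\eta$ tends to zero slowly. We do not determine the constant for fixed $\eps$. When $\M_{1/4}$ is comparable to $\M$, Theorem~\ref{thm:main} leaves a factor of two, and Remark~\ref{rem:simplex} shows that $\rs$ alone cannot resolve it. Further questions are the sharp cost of an unknown variance under a general constraint, an explicit formula for the $\ell_1$ ball, and whether the constants can be attained in polynomial time.

\appendix

\section{Properties of the Confidence Diameter}\label{app:tools}

We use the Gaussian concentration, isoperimetric and Poincar\'e inequalities, and McDiarmid's inequality \cite{BLM}. We also use Nelson's hypercontractivity \cite{Nel}. For $\theta\in[0,1]$, let $U_\theta f(x):=\E f(\sqrt\theta\,x+\sqrt{1-\theta}\,G)$. Then, under the standard Gaussian measure,
\begin{equation}\label{eq:nelson}
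\|U_\theta f\|_p\le\|f\|_{1+\theta(p-1)},\qquad p\ge1.
\end{equation}
For $\Sigma=\sigma^2I_n$ and star-shaped $K$, we take two facts from \cite[Lemma 1.4, Theorems 3.10 and 5.9]{PrN}. The function $M^{\rm loc}$ is non-increasing on $(0,\infty)$, and
\begin{equation}\label{eq:fixedgap}
\M_{1/4}\lesssim\delta_0^{*2}+\sigma^2 .
\end{equation}
Here $\delta_0^*\le\delta_\eps^*$, and $\delta_0^{*2}\lesssim\sigma^2n/N$ by a volume comparison.

\subsection{Useful Properties}

Clearly $\D(v,\ell)$ is finite, at most $d$, and non-decreasing in $\ell$.

\begin{lemma}[Scaling]\label{lem:scale}
Let $K$ be star-shaped, $v,v'>0$ and $\ell'\ge\ell>4$. Then
\[
\D(v',\ell')^2\le a\,\D(v,\ell)^2,\qquad a:=1\vee\frac{v'\ell'}{v\ell\,(1-2/\sqrt\ell)}.
\]
\end{lemma}

\begin{proof}
Assume $x^*=0$, and take an $r$-separating family $(A^0_\mu)$ admissible for $(v,\ell)$. The sets $A_\mu:=\sqrt a\,A^0_{\mu/\sqrt a}$ are $\sqrt a\,r$-separating and admissible for $(av,\ell)$. Put
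\[
\theta:=\frac{v'}{av}\le\frac\ell{\ell'}\Big(1-\frac2{\sqrt\ell}\Big),\qquad
A'_\mu:=\Big\{y:\PP\big(y+\sqrt{av-v'}\,\Sigma^{1/2}G\in A_\mu\big)>\tfrac12\Big\}.
\]
Two disjoint sets cannot both have probability above $1/2$, so $(A'_\mu)$ is $\sqrt a\,r$-separating.

Let $f(g)$ be the indicator of $\mu+\sqrt{av}\,\Sigma^{1/2}g\notin A_\mu$. The point $\mu+\sqrt{v'}\Sigma^{1/2}G$ misses $A'_\mu$ exactly when $U_\theta f(G)\ge1/2$. Take $p:=\ell'/\sqrt\ell$, so that $\theta+1/p\le(\ell/\ell')(1-1/\sqrt\ell)$. By Markov's inequality and \eqref{eq:nelson}, the probability of a miss is at most
\[
2^p\exp\Big(-\frac{\ell p}{1+\theta(p-1)}\Big)\le\exp\Big(p-\frac\ell{\theta+1/p}\Big)\le\exp\big(p-\ell'(1+1/\sqrt\ell)\big)=e^{-\ell'}.\qedhere
\]
\end{proof}

Lower bounds on $\D$ come from two random means that share an observation.

\begin{lemma}[Coupling]\label{lem:couple}
Let $K$ be Borel. Let $\mu,\mu',Y$ be random vectors such that $(\mu,Y)$ and $(\mu',Y)$ have the same law. Suppose the law of $Y$ given $\mu$ has density $e^{T(\mu,\cdot)}$ with respect to $\cN(\mu,v\Sigma)$. Then for all $r>\D(v,\ell)$ and $b\ge0$,
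\[
\PP(\mu,\mu'\in K,\ \|\mu-\mu'\|>r)\le2\,\PP(T(\mu,Y)>b)+2e^{b-\ell}.
\]
\end{lemma}

\begin{proof}
Take an admissible $r'$-separating family with $r'<r$. Replace $A_\mu$ by $A_{\mu^\circ}$, where $\mu^\circ$ is a sufficiently accurate Borel rounding to a countable dense subset of $K$. The new family is jointly measurable and $r$-separating. Its error probability is at most $e^{-\ell}+\iota$, where $\iota>0$ is arbitrarily small. By a change of measure,
\[
\PP(\mu\in K,\ Y\notin A_\mu)\le\PP(T(\mu,Y)>b)+e^b(e^{-\ell}+\iota),
\]
and the same holds for $\mu'$. On the event in the statement, $Y$ misses $A_\mu$ or $A_{\mu'}$.
\end{proof}

Finally, a family $(\tilde A_\mu)$ in $(\R^n)^h$ induces a family in $\R^n$ by
\begin{equation}\label{eq:majority}
A_\mu:=\big\{w:\PP(y\in\tilde A_\mu\mid\bar y=w)>\tfrac12\big\},\qquad y\sim\cN(\mu,\Sigma)^{\otimes h}.
\end{equation}
The conditional law of $y$ given its average $\bar y$ does not depend on $\mu$. Hence $(A_\mu)$ is $r$-separating if $(\tilde A_\mu)$ is. Markov's inequality gives $\PP(\bar y\notin A_\mu)\le2\PP(y\notin\tilde A_\mu)$.

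\subsection{Proof of Proposition~\ref{prop:iso}}

Put $s:=\sigma/\sqrt m$ and $\delta:=2\delta_\eps^*+s$. By Theorem~\ref{thm:main} and \eqref{eq:fixedgap}, it suffices to prove
\begin{equation}\label{eq:isoD}
s(\sqrt{2L}-1)\wedge\frac d2\ \le\ \rs\ \le\ (s\sqrt{2L}+12\delta)\wedge\frac d2 .
\end{equation}

If two points of $K$ are at distance $u>2\rs$, they can be tested with both errors at most $e^{-L}$. Thus $\Phi(-u/2s)\le e^{-L}$, which for large $L$ forces $u\ge2s(\sqrt{2L}-1)$. Since $K$ is connected, every $u\in[0,d)$ occurs as a distance. This proves the left inequality.

For the right inequality, let $\mathcal V$ be a maximal $\delta$-separated subset of $K$. For $R\ge\delta$ we have $\log M^{\rm loc}(R)\le\log M^{\rm loc}(\delta)\le\delta^2/s^2$. So for $\nu\in K$, the set $K\cap B(\nu,R)$ is covered by at most $e^{\delta^2/s^2}$ balls of radius $R/4$ centered in $K$. Iterating from radius $4^{\lceil\log_4(R/\delta)\rceil}\delta$ down to $\delta/4$ gives
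\[
\log|\mathcal V\cap B(\nu,R)|\le\big(\log_4(R/\delta)+2\big)\delta^2/s^2\le2R\delta/s^2 .
\]
Let $R_i:=s\sqrt{8L}+(22+i)\delta$. For $\mu\in K$, pick $\mu^\circ\in\mathcal V$ within distance $\delta$, and set
\[
A_\mu:=\{y:\|y-\mu^\circ\|<\|y-\nu\|\text{ for all }\nu\in\mathcal V\text{ with }\|\nu-\mu^\circ\|>R_0\}.
\]
This family is $(R_0+2\delta)$-separating. A union bound over the shells $R_i<\|\nu-\mu^\circ\|\le R_{i+1}$ bounds $\PP(\mu+sG\notin A_\mu)$ by
\begin{align*}
\sum_{i\ge0}\exp\Big(\frac{2(R_i+\delta)\delta}{s^2}-\frac{(R_i-2\delta)^2}{8s^2}\Big)
&=\sum_{i\ge0}\exp\Big(-\frac{(R_i-10\delta)^2-112\delta^2}{8s^2}\Big)\\
&\le e^{-L}\sum_{i\ge0}e^{-4-3i}\le e^{-L},
\end{align*}
where we used $\delta\ge s$. This proves \eqref{eq:isoD}.\qed

\section{Proof of Examples}\label{app:ex}

\paragraph{Unconstrained case.} Balls centered at $\mu$ form a separating family, so $\rsq\le\chi_\Sigma(L)/m$. Conversely, let $\mu\sim\cN(0,a\Sigma/m)$, let $Y\mid\mu\sim\cN(\mu,\Sigma/m)$, and put $\mu':=2\E[\mu\mid Y]-\mu$. The posterior is symmetric about its mean, so Lemma~\ref{lem:couple} applies with $T=0$ and $b=0$. The vector $(\mu-\mu')/2$ is centered Gaussian with covariance $\frac a{1+a}\Sigma/m$. Letting $a\to\infty$ gives
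\[
\PP\big(2\|\Sigma^{1/2}G\|/\sqrt m>r\big)\le2e^{-L-1}\le e^{-L}\qquad\text{for }r>\D(1/m,L+1).
\]
By Lemma~\ref{lem:scale}, $\chi_\Sigma(L)/m\le(1+C/\sqrt L)\rsq$. Since $\R^n$ is a cone, \eqref{eq:Rn} follows.

\medskip
In the remaining examples we rescale so that $\sigma^2/m=1$. Then $\tau^2=n$ and $\sigma^2\lambda=L$. We may pass to subsequences freely.

\paragraph{Euclidean ball.} Let $\mathcal S$ be the set of feasible $(u,x)$ in \eqref{eq:ball}, let $g(u,x)$ be the objective, and let $W:=\max_{\mathcal S}g$. We first show $\rsq\sim W$.

\emph{Upper bound on $\rs$.} Write $Y=\mu+G$. Let $u$ be the absolute value of the component of $G$ along $\mu$, using any fixed direction if $\mu=0$. Let $x$ be the larger of $\sqrt n$ and the norm of the orthogonal component. The variables $u^2/2$ and $(x^2-n-n\log(x^2/n))/2$ are independent. By the Gaussian and chi-square tail bounds, each is stochastically dominated by a standard exponential variable. Hence $\PP((u,x)\notin\mathcal S)\le(1+L)e^{-L}$. For $\theta\in[0,1]$,
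\[
\|\theta Y-\mu\|^2\le\Gamma(\theta,u,x):=((1-\theta)R+\theta u)^2+\theta^2x^2 .
\]
We claim that $\min_{\theta\in[0,1]}\Gamma\le W$ at every point of $\mathcal S$.
\begin{itemize}
\item If $u\ge R$, then $\theta=0$ gives $\Gamma=R^2=g(u,x)$.
\item If $u<R$ and $u^2+x^2\ge uR$, then $\theta=R(R-u)/((R-u)^2+x^2)$ lies in $[0,1]$ and gives $\Gamma=g(u,x)$.
\item If $u<R$ and $w:=u^2+x^2<uR$, put $u':=w/R<u$ and $x':=\sqrt{w-u'^2}>x$. Then $(u',x')\in\mathcal S$ and $\Gamma(1,u,x)=w=g(u',x')$.
\end{itemize}
The function $\Gamma$ is convex in $\theta$ and concave in $(u^2,x^2)$, and $\mathcal S$ is compact and convex in these coordinates. By the minimax theorem, a single $\theta$ gives $\Gamma\le W$ on $\mathcal S$. The sets $\{y:\|\theta y-\mu\|^2\le W\}$ are $2\sqrt W$-separating, with error probability at most $(1+L)e^{-L}$. Lemma~\ref{lem:scale} yields $\rsq\le(1+o(1))W$.

\emph{Lower bound on $\rs$.} Choose a maximizer $(u,x)$ with $u\le R$. If $n$ is bounded, then $W\le R^2\wedge(u^2+x^2)\le R^2\wedge(2+o(1))L$, and \eqref{eq:isoD} suffices. Suppose $n\to\infty$. Let $Z,Z'$ be independent standard Gaussian vectors, let $\kappa:=\sqrt{(R-u)^2+x^2}$, and put
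\[
\mu:=\frac{R\,((R-u)Z+xZ')}{\kappa\sqrt n},\qquad \mu':=\frac{R\,((R-u)Z-xZ')}{\kappa\sqrt n},\qquad Y:=\frac{\kappa Z}{\sqrt n}.
\]
Then $(\mu,Y)$ and $(\mu',Y)$ have the same law. After a rotation of $(Z,Z')$, we have $\mu=RG_1/\sqrt n$ and $Y-\mu=(xG_2-uG_1)/\sqrt n$ with $G_1,G_2$ independent standard Gaussian vectors. The log-density in Lemma~\ref{lem:couple} is therefore
\[
T=\tfrac12\big(\|Y-\mu\|^2-\|G_2\|^2-n\log(x^2/n)\big).
\]
Membership in $\mathcal S$ gives $\E T\le L$, $u^2\le2L$ and $0\le x^2-n\lesssim\sqrt{nL}+L$. Hence
\[
\operatorname{Var}T=\frac{u^4+2u^2x^2+(x^2-n)^2}{2n}\lesssim L+\frac{L^2}n=o(L^2).
\]
Fix $a\in(0,1)$. With probability tending to one, $T\le(1+a)L$, both means lie in $(1+a)K$, and $\|\mu-\mu'\|^2>4(1-a)W$. Apply Lemma~\ref{lem:couple} to $(1+a)K$ with $\ell=(1+2a)L$. Undoing the dilation and using Lemma~\ref{lem:scale} gives $\rsq\ge(1-Ca-o(1))W$. Thus $\rsq\sim W$.

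\emph{The remainder.} The root $x_0$ of \eqref{eq:Rniso} satisfies $x_0^2\ge n+2L$, and $W\ge g(0,x_0)=R^2x_0^2/(R^2+x_0^2)$. By \eqref{eq:fixedgap}, $\M_{1/4}\lesssim mn/N+m=o(x_0^2)$. If $R/x_0$ is bounded below, the remainder in \eqref{eq:main} is $o(W)$. If $R/x_0\to0$, then $W\sim R^2$, and the estimator $0$ has risk at most $R^2$. This proves \eqref{eq:ball}.

Taking $R/x_0\to\infty$ gives $\M(\R^n)\ge(1-o(1))x_0^2$. The chi-square tail bound gives $\chi_\Sigma(L)/m\le x_0^2$. Together with \eqref{eq:Rn}, this proves \eqref{eq:Rniso}.

\paragraph{Sparse vectors.} The set $K$ is a cone, so it suffices to compute $\rs$.

\emph{Upper bound.} Put
\[
U:=\sqrt{2L+2}+\sqrt s,\qquad V:=\Big(2L+2+2\log\binom ns\Big)^{1/2}+\sqrt{2s}.
\]
Then $U^2=2L+o(H+L)$ and $V^2\sim2(H+L)$. For $\mu$ with support $J$, let $A_\mu$ consist of all $y$ such that $\|(y-\mu)_J\|\le U$ and $\|(y-\mu)_{J\cup J'}\|\le V$ for all $|J'|\le s$. By Gaussian concentration and a union bound over $|J'|=s$, the error probability is at most $2e^{-L-1}\le e^{-L}$.

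Let $y\in A_\mu\cap A_{\mu'}$, where the supports are $J$ and $J'$. Then $\|\mu-\mu'\|\le2V$, which settles the case $L\ge H$. If $L\le H$, put $X:=U\vee\sqrt{V^2-U^2}\sim\sqrt{2H}$. Let $c_i:=1/U$ on $J$ and $c_i:=1/X$ on $J'\setminus J$, and define $c_i'$ symmetrically. On $J\cup J'$ we have $1/c_i+1/c_i'\le X+U$, so Cauchy--Schwarz gives
\[
(\mu_i-\mu_i')^2\le(X+U)\big(c_i(y_i-\mu_i)^2+c_i'(y_i-\mu_i')^2\big).
\]
Moreover,
\[
\sum_{i\in J\cup J'}c_i(y_i-\mu_i)^2\le\frac{V^2}X+U^2\Big(\frac1U-\frac1X\Big)\le X+U,
\]
and likewise for $\mu'$. Hence $\rsq\le(X+U)^2/2\sim(\sqrt H+\sqrt L)^2$.

\emph{Lower bound.} Fix $a\in(0,1)$. Among the first $n-1$ coordinates, form $s-1$ disjoint blocks of size $p:=\lfloor n/s\rfloor$. Let $\theta$ have one entry equal to $a\sqrt{2\log p}$ in each block, at independent uniform positions, and zeros elsewhere. Its norm is $w\sim a\sqrt{2H}$. Let $Y:=\theta+G$, and let $\theta'$ be a conditionally independent draw from the posterior given $Y$.

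In a block, the largest noise coordinate is $(1+o_\PP(1))\sqrt{2\log p}$. Since $a<1$, the posterior mass of the true position tends to zero in probability. Therefore $\|\theta-\theta'\|^2=(2-o_\PP(1))w^2$.

Put $u:=a\sqrt{2(L\wedge H)}$ and $v:=a\sqrt{2(L-H)_+}$. With an independent uniform sign $\zeta$, define
\[
\mu:=(1+u/w)\theta+\zeta ve_n,\qquad\mu':=(1+u/w)\theta'-\zeta ve_n .
\]
Both vectors lie in $K$, and $(\mu,Y)$ and $(\mu',Y)$ have the same law. Given $\mu$, the law of $Y$ is $\cN(\theta,I_n)$, where $\|\theta-\mu\|^2=2a^2L$. So $T\sim\cN(a^2L,2a^2L)$. Lemma~\ref{lem:couple} with $b=aL$ gives
\[
\rsq\ge(1-o(1))\Big(\frac{(w+u)^2}2+v^2\Big)\sim a^2\Big((\sqrt H+\sqrt{L\wedge H})^2+2(L-H)_+\Big).
\]
Letting $a\uparrow1$ proves \eqref{eq:sparse}.

\section{Proof of Lower Bound}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
After an affine change of variables, $P=\cN(0,I_n)$. We have $h\le2m$, and $j>t$ implies $j>m/\lambda$. Thus
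\begin{equation}\label{eq:binom}
\binom hj\le(eh/j)^j\le(6\lambda)^j\qquad\text{for }t<j\le h .
\end{equation}

\emph{Step 1: a density on $F$ with small marginals.} Let $\rho:=dQ/dP^{\otimes h}$. For $T\subseteq[h]$ with $|T|=j\ge1$, let $\rho_T$ be the marginal density of the entries in $T$. View $\rho$ as a function of $h^{-1/2}\sum_iy_i$. Then $\rho_T$ is $U_{j/h}\rho$ evaluated at $j^{-1/2}\sum_{i\in T}y_i$. Since $\E_P\rho=1$ and $\rho\le e^{h\lambda'}$, we have $\E_P\rho^{1+\eta j/h}\le e^{j\eta\lambda'}$. By \eqref{eq:nelson},
\[
\E_Q\rho_T^\eta=\E_P\rho_T^{1+\eta}\le\exp\big(j\eta(1+\eta)\lambda'\big).
\]
Put $\kappa:=e^\lambda\lambda^{-5}$. For large $\lambda$, we have $\log\kappa=(1-5\eta^2)\lambda\ge(1-\eta)\lambda$, while $(1+\eta)\lambda'\le(1-3\eta)\lambda$. Markov's inequality gives
\[
Q(\rho_T>\kappa^j)\le e^{-2j\eta^2\lambda}=\lambda^{-2j}.
\]
By \eqref{eq:binom}, these probabilities sum over $|T|>t$ to at most $\sum_{j\ge1}(6/\lambda)^j\le1/4$. So there is a compact $F_0\subseteq F$ with $Q(F_0)\ge1/5$ on which $\rho_T\le\kappa^{|T|}$ for all $|T|>t$.

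Let $f:=\rho\mathbf 1_{F_0}/Q(F_0)$. For $|T|>t$, its marginal $f_T$ is at most $5\rho_T$ and vanishes where $\rho_T>\kappa^{|T|}$. Hence
\begin{equation}\label{eq:spread}
f_T\le5\kappa^{|T|}\qquad\text{for }|T|>t .
\end{equation}

\emph{Step 2: planting.} Let $q:=\lfloor N/h\rfloor$, so that $q+1\ge N/2m\ge e^\lambda/6$. Consider an array $w$ of vectors with $h$ rows and $q+1$ columns. A path $\pi\in[q+1]^h$ selects $w_\pi:=(w_{i,\pi_i})_{i\le h}$. Let $\E_0$ denote expectation when all entries are i.i.d.\ $P$ and $\pi,\pi'$ are independent uniform paths. Put
\[
Z(w):=(q+1)^{-h}\sum_\pi f(w_\pi).
\]
In the planted model $\PP_1$, choose $\pi$ uniformly, draw $w_\pi$ with density $f$, and fill the other entries independently from $P$. Then draw $\pi'$ with probability proportional to $f(w_{\pi'})$. Relative to the reference law, $w$ has density $Z$, and $(w,\pi,\pi')$ has density $f(w_\pi)f(w_{\pi'})/Z(w)$. In particular $\PP_1(Z<\lambda^{-2})\le\lambda^{-2}$.

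Let $T:=\{i:\pi_i=\pi_i'\}$. For fixed paths with $|T|>t$, \eqref{eq:spread} gives
\[
\E_0[f(w_\pi)f(w_{\pi'})\mid\pi,\pi']=\E_Pf_T^2\le5\kappa^{|T|}.
\]
Therefore
\begin{align*}
\PP_1(|T|>t)&\le\lambda^{-2}+\lambda^2\,\E_0\big[f(w_\pi)f(w_{\pi'})\mathbf 1\{|T|>t\}\big]\\
&\le\lambda^{-2}+5\lambda^2\sum_{j>t}\binom hj\Big(\frac\kappa{q+1}\Big)^j
\le\lambda^{-2}+5\lambda^2\sum_{j\ge1}\Big(\frac{36}{\lambda^4}\Big)^j\le\frac{361}{\lambda^2}.
\end{align*}
Under $\PP_1$, the $hq\le N$ entries off the path $\pi$ are exactly i.i.d.\ $P$. Almost surely $w_{\pi'}\in F_0$, and when $|T|\le t$, at least $h-t$ of its entries lie off $\pi$. Adding $N-hq$ further independent points proves the lemma. The event that a sample contains $h-t$ entries of a point of $F_0$ is closed, hence measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $M>\M$ and an estimator with $\E\Lambda(\tilde X_{1:N},\mu)^2\le M$ for all $\mu\in K$. Averaging the estimator over permutations of the sample preserves this bound, by convexity. So we may assume that $\Lambda(\cdot,\mu)$ is permutation invariant. Put
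\[
r:=2\sqrt{\frac M{1-1/\lambda}},\qquad E_\mu:=\{x:\Lambda(x,\mu)\le r/2\}.
\]
By Markov's inequality, $\PP_\mu(E_\mu)\ge1/\lambda$. For large $\lambda$ we can choose a compact $E_\mu'\subseteq E_\mu$ with $\PP_\mu(E'_\mu)>361/\lambda^2$. With $t,h,\lambda'$ as in Lemma~\ref{lem:hit}, define the closed sets
\[
\tilde A_\mu:=\{y\in(\R^n)^h:\text{some }x\in E_\mu'\text{ contains }h-t\text{ entries of }y\}.
\]

This family is $r$-separating. Indeed, let $y\in\tilde A_\mu\cap\tilde A_\nu$, with witnesses $x\in E_\mu$ and $x'\in E_\nu$. They share at least $h-2t=m$ entries of $y$. After permuting $x'$, which keeps it in $E_\nu$, we have $d_H(x,x')\le N-m=2k$. Some $z$ is then within Hamming distance $k$ of both, and $\|\mu-\nu\|\le\|\hat\mu(z)-\mu\|+\|\hat\mu(z)-\nu\|\le r$.

Let $(A_\mu)$ be the induced family \eqref{eq:majority}. Suppose that $\PP_\mu(\bar y\notin A_\mu)>e^{-h\lambda'}$ for some $\mu$, and let $Q$ be the law of $y$ conditioned on this event. Its density depends only on $\bar y$ and is at most $e^{h\lambda'}$. By \eqref{eq:majority}, $Q(\tilde A_\mu^c)\ge1/2$. Lemma~\ref{lem:hit} then shows that some $x\in E_\mu'$ contains $h-t$ entries of a point outside $\tilde A_\mu$. This contradicts the definition of $\tilde A_\mu$.

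Hence $\D(1/h,h\lambda')\le r$. By monotonicity and Lemma~\ref{lem:scale},
\[
4\rsq\le\D(1/m,h\lambda)^2\le\frac hm\cdot\frac\lambda{\lambda'}\cdot\frac{r^2}{1-2/\sqrt{h\lambda'}}\le4(1+C\eta)M,
\]
because $h/m\le1+2/\lambda$. Let $M\downarrow\M$.
\end{proof}

\section{Proof of Upper Bound}\label{app:upper}

We prove Theorem~\ref{thm:upper}.

\subsection{The Estimator}

Fix $r>2\rs$ and $r_0>D_0$. Let $(A^0_\nu)$ be an $r_0$-separating family admissible for $(1/m_1,2N)$. For $j\ge1$, Lemma~\ref{lem:scale} provides an $r_j$-separating family $(A^j_\nu)$ admissible for $(1/m,L+j\sqrt L)$, where
\[
r_j^2:=\frac{1+j/\sqrt L}{1-2/\sqrt L}\,r^2 .
\]
Let $K_0$ be a countable dense subset of $K$. Given data $z$, say that $\nu\in K_0$ \emph{passes test $j$} if there is $I\subseteq[N]$ with $|I|=N-k$ such that $\bar z_S\in A_\nu^j$ for every $S\subseteq I$ of the prescribed size. This size is $m_1$ for $j=0$ and $m$ for $j\ge1$. Let $\mathcal K_j(z)$ be the set of $\nu$ that pass all tests $i\ge j$. Then $\mathcal K_0\subseteq\mathcal K_1\subseteq\cdots$.

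Two index sets of size $N-k$ share at least $m$ elements, so
\[
\operatorname{diam}\mathcal K_j\le r_j\qquad(j\ge1).
\]
Let $\hat\mu(z)$ be the center of the smallest closed ball containing the first nonempty $\mathcal K_j(z)$, and let $\hat\mu(z):=0$ if all are empty. The center lies in the closed convex hull of that set. It is a Borel function of $z$, since it minimizes the strongly convex function $x\mapsto\sup_{\nu\in\mathcal K_j(z)}\|x-\nu\|^2$, which is Borel in $z$.

\subsection{Risk Upper Bound Analysis}

For three index sets of size $N-k$, the sizes of the pairwise intersections sum to at least $3(N-k)-N>N/2$. Two of the sets therefore share at least $m_1$ elements. Consequently $\mathcal K_0$ has no three points at pairwise distances above $r_0$, and it is covered by at most two balls of radius $r_0$.

Thus $\mathcal K_0$ lies within distance $r_0$ of a line, and its projection on that line has diameter at most $r_1$. It is therefore contained in a ball of squared radius $r_1^2/4+r_0^2$. By Jung's theorem, a set of diameter $r_1$ in Euclidean space also lies in a ball of squared radius $r_1^2/2$. We conclude that
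\begin{equation}\label{eq:det}
\|\hat\mu(z)-\mu\|^2\le\begin{cases}r_1^2/4+\big((r_1^2/4)\wedge r_0^2\big),&\mu\in\mathcal K_0(z),\\ r_j^2,&\mu\in\mathcal K_j(z),\ j\ge1.\end{cases}
\end{equation}

Let the true mean $\mu$ lie in $K_0$. Let $\mathcal F_j$ be the event that some clean subsample of the size prescribed for test $j$ has its average outside $A_\mu^j$. Off $\mathcal F_j$, the mean passes test $j$ under every corruption. Union bounds give
\[
\PP(\mathcal F_0)\le2^Ne^{-2N}\le e^{-N},\qquad\PP(\mathcal F_j)\le\binom Nme^{-L-j\sqrt L}\le e^{-j\sqrt L}\quad(j\ge1).
\]
Almost surely only finitely many of these events occur. If $\mathcal F_j$ is the last one, then $\mu\in\mathcal K_{j+1}$. By \eqref{eq:det},
\begin{align*}
\E\Lambda(\tilde X_{1:N},\mu)^2&\le\frac{r_1^2}4+\Big(\frac{r_1^2}4\wedge r_0^2\Big)+r_1^2e^{-N}+\sum_{j\ge1}r_{j+1}^2e^{-j\sqrt L}\\
&\le\Big(1+\frac C{\sqrt L}\Big)\frac{r^2}4+\Big(\frac{r^2}4\wedge r_0^2\Big).
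\end{align*}
The function $\Lambda$ is $1$-Lipschitz in $\mu$, and the Gaussian density is continuous in $\mu$. Fatou's lemma extends the bound from $K_0$ to $K$. Letting $r\downarrow2\rs$ and $r_0\downarrow D_0$ proves the first assertion.

\subsection{The Remainder}

If $K$ is a cone, then $\D(v,\ell)^2$ is proportional to $v$. Lemma~\ref{lem:scale} gives
\[
D_0^2=\frac m{m_1}\D(1/m,2N)^2\le\frac{6m}N\cdot\frac{4N}L\cdot4\rsq=\frac{96\,\rsq}\lambda .
\]

For general $K$ we follow the concentration argument of \cite{CL}. Let $k_0:=\lfloor N/4\rfloor$ and $M>\M_{1/4}$, and take an estimator $\hat\mu$ with risk at most $M$ under $k_0$ corruptions. The sets $\tilde A_\mu:=\{x:\|\hat\mu(x)-\mu\|\le2\sqrt M\}$ are $4\sqrt M$-separating. By Markov's inequality, $\tilde A_\mu$ contains the Hamming $k_0$-neighborhood of a set $E$ with $\PP_\mu(E)\ge3/4$, which we may take to be $\sigma$-compact.

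Applying McDiarmid's inequality to both tails of $d_H(\cdot,E)$ gives
\[
\PP_\mu(E)\,\PP_\mu\big(d_H(\tilde X_{1:N},E)\ge k_0\big)\le e^{-k_0^2/N}.
\]
The induced family \eqref{eq:majority} therefore has error probability at most $\frac83e^{-k_0^2/N}\le e^{-N/20}$ for large $N$. Thus $\D(1/N,N/20)\le4\sqrt M$, and Lemma~\ref{lem:scale} gives $D_0^2\le CM$. Let $M\downarrow\M_{1/4}$.\qed

\section{Upper Bound for Unknown Covariance}\label{app:unknown}

We prove Theorem~\ref{thm:unknown}. Put $\kappa:=\sqrt\lambda/11\ge1$. For data $z$ and $\nu\in\R^n$, define
\[
\varrho_j(\nu):=\min_{|I|=N-k}\ \max_{S\subseteq I,\,|S|=j}\|\bar z_S-\nu\|,\qquad\varrho:=\varrho_m\vee\kappa\varrho_{m_1}.
\]
The function $\varrho$ is continuous and tends to infinity with $\|\nu\|$. Call $\nu$ and $\nu'$ \emph{close} if $\|\nu-\nu'\|\le(\varrho(\nu)+\varrho(\nu'))/\kappa$. The intersection counts of Appendix~\ref{app:upper} give two facts:
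\begin{itemize}
\item[(i)] $\|\nu-\nu'\|\le\varrho(\nu)+\varrho(\nu')$ for all $\nu,\nu'$;
\item[(ii)] among any three points, two are close.
\end{itemize}

We claim that some $x$ satisfies
\begin{equation}\label{eq:oracle}
\|x-\nu\|\le(1+4/\kappa)\,\varrho(\nu)\qquad\text{for all }\nu\in\R^n .
\end{equation}
Let $\nu_1$ minimize $\varrho$, and let $F$ be the set of points not close to $\nu_1$. If $\varrho(\nu_1)=0$ or $F$ is empty, take $x=\nu_1$. Otherwise choose $\nu_2\in F$ with $\varrho(\nu_2)\le(1+1/\kappa)\inf_F\varrho$. By (i), there is a point $x\in B(\nu_1,\varrho(\nu_1))\cap B(\nu_2,\varrho(\nu_2))$. Every $\nu\notin F$ is close to $\nu_1$, and by (ii) every $\nu\in F$ is close to $\nu_2$. In both cases the triangle inequality gives
\[
\|x-\nu\|\le(1+1/\kappa)\varrho(\nu)+(2+1/\kappa)\varrho(\nu)/\kappa,
\]
which implies \eqref{eq:oracle}.

Let $\hat\mu$ be the solution of \eqref{eq:oracle} of least norm. It is Borel, because it suffices to impose \eqref{eq:oracle} at rational points. It does not depend on $\Sigma$. With $\xi_i:=\tilde X_i-\mu$ and $Z_j:=\max_{|S|=j}\|\bar\xi_S\|$, we obtain
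\begin{equation}\label{eq:Z}
\Lambda(\tilde X_{1:N},\mu)\le(1+4/\kappa)\,(Z_m\vee\kappa Z_{m_1}).
\end{equation}

Let $q:=\sqrt{\chi_\Sigma(L)/m}$, and define $z_L$ by $\Phi(-z_L)=e^{-L}$. Projecting on a top eigenvector gives $q^2\ge z_L^2\|\Sigma\|/m\ge\lambda\|\Sigma\|$. By the Poincar\'e inequality, $\|\Sigma^{1/2}G\|$ has variance at most $\|\Sigma\|$. Its median is therefore at least $\sqrt{\tr\Sigma}-2\|\Sigma\|^{1/2}$, and so $\sqrt{\tr\Sigma}\le3\sqrt m\,q$. Since $m/N\le1/\lambda$,
\[
\sqrt{\tr\Sigma/m_1}+\sqrt{12\|\Sigma\|}\le(3\sqrt6+\sqrt{12})\,q/\sqrt\lambda\le q/\kappa .
\]
For $y\ge0$, union bounds combined with Gaussian isoperimetry and Gaussian concentration give, respectively,
\begin{align*}
\PP(Z_m>q+y)&\le e^L\,\Phi\big(-z_L-y\sqrt{m/\|\Sigma\|}\big)\le e^{-my^2/(2\|\Sigma\|)},\\
\PP(Z_{m_1}>q/\kappa+y)&\le2^Ne^{-6m_1-m_1y^2/(2\|\Sigma\|)}\le e^{-m_1y^2/(2\|\Sigma\|)} .
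\end{align*}
Integrating these tails,
\[
\big(\E(Z_m\vee\kappa Z_{m_1})^2\big)^{1/2}\le q+\sqrt{2\|\Sigma\|/m}+\kappa\sqrt{2\|\Sigma\|/m_1}\le(1+C/\sqrt\lambda)\,q .
\]
The theorem now follows from \eqref{eq:Z} and \eqref{eq:Rn}.\qed

\end{document}
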